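\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\DH}{\mathcal{D}(\mathcal{H})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\ifthen}[2]{\mathbf{if}\ #1\ \mathbf{then}\ #2}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand{\snap}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\supp}[1]{\lceil #1\rceil}
\newcommand{\cto}[1]{\stackrel{#1}{\longmapsto}}
\newcommand{\sto}[1]{\xrightarrow{#1}}
\newcommand{\mto}[1]{\xrightarrow{#1}_{\psi,x}}
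\newcommand{\ob}{\mathrel{\dot\sim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that symbolic and open bisimilarity\\ coincide for quantum processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Open bisimilarity compares two quantum processes on one input state at a time, whereas symbolic bisimilarity compares the super-operators they perform. The main theorem of Feng, Deng and Ying states that the strong versions of these relations coincide on qCCS. In this paper we give a short proof. It rests on the fact that a process has only countably many symbolic transitions, while the space of density operators is not a countable union of nowhere dense sets. The proof allows arbitrary recursion and quantum input, and shows that bisimilarity on a non-meagre set of states already implies bisimilarity on all states. We also show that the theorem depends on the measurement rule used in the original proofs, and prove a version that holds under the usual projection postulate.
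\end{abstract}

\section{Introduction}

Equivalences of quantum processes are usually defined on configurations, which pair a process with a quantum state. This is the approach of Jorrand and Lalire~\cite{JL04}, of Feng, Duan and Ying~\cite{FDuY11} for the calculus qCCS, and of Deng and Feng~\cite{DF}, who introduced open bisimulation for qCCS. A comparison of two processes then involves a continuum of states. Feng, Deng and Ying~\cite{FDY} removed the states by adapting the symbolic method of Hennessy and Lin~\cite{HL95}. In their semantics a process carries the super-operator performed so far, and branches are weighted by super-operators. Their main result \cite[Theorem~5.23]{FDY} is that symbolic bisimilarity coincides with strong open bisimilarity.\footnote{Statement numbers, and all comments on the text of~\cite{FDY}, refer to the arXiv version of February 2012.}

The hard direction leads from open to symbolic bisimilarity. Open bisimilarity supplies, for each state $\rho$, a matching transition and a way of pairing its branches. Both may depend on $\rho$, but a symbolic bisimulation needs one choice that serves every $\rho$. The original argument \cite[Lemmas~5.20 and~5.21]{FDY} treats the pairing by writing out the Kraus operators of measurements, comparing two families of partitions, and calculating with sums of projectors. It selects the matching transition after $\rho$ is fixed and then uses it for all $\rho$, without justifying this exchange of quantifiers.

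We settle both points by one change to the candidate bisimulation: we ask for bisimilarity only on a \emph{non-meagre} set of states. This weaker property survives a choice among countably many transitions. It is still enough to compare weights, since linear maps that agree on a non-meagre set are equal. Specifically, we give
\begin{itemize}
\item a self-contained proof of the coincidence theorem, which uses nothing about the weights except that they are bounded linear maps;
\item a dichotomy: two processes are open bisimilar either on all states or only on a meagre set of states;
\item examples showing that the theorem fails if measurement is read according to the projection postulate, and a repaired theorem for that reading, with the same proof.
\end{itemize}

The correspondence between the two semantics and the easy direction (Lemmas~\ref{lem:corr} and~\ref{lem:sound}) follow \cite{HL95,FDY}, and are reproved here. The work closest to our hard direction is that of Ceragioli, Gadducci, Lomurno and Tedeschi~\cite{CGLT} and of Ceragioli, Di Lavore, Lomurno and Tedeschi~\cite{CDLT}. They relate the bisimilarity of transition systems weighted by quantum effects to that of their probabilistic instances, and the idea that a well-chosen state separates different weights comes from there. The completeness result of~\cite{CDLT} assumes finite dimension and finitely many effects. It does not apply to qCCS, where the dimension is infinite and the environment may apply any of a continuum of super-operators at each step. For this reason we carry a set of states through the bisimulation game and let it shrink as the game proceeds.

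Section~2 contains the analytic facts we need. Sections~3 and~4 recall qCCS and super-operator valued distributions. The theorem is proved in Section~5. Section~6 deals with the projection postulate, and Section~7 concludes.

\section{Preliminaries}

\subsection{States and super-operators}

Let $\cH$ be the Hilbert space of a countable set of qubits, named by quantum variables. The set $\DH$ of density operators is a non-empty closed convex subset of the Banach space of trace-class operators on $\cH$. Thus it is a complete metric space under the trace norm. All super-operators below are completely positive and trace-nonincreasing. They are bounded linear maps for this norm, as are the trace and the partial trace $\tr_V$ over a set $V$ of qubits. We write composition as juxtaposition, and $\cI$ for the identity.

\subsection{Large sets of states}

A subset of $\DH$ is \emph{meagre} if it is a countable union of nowhere dense sets. We call it \emph{large} otherwise. Baire's theorem~\cite{Ox} says that a non-empty complete metric space is not meagre in itself.

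\begin{lemma}\label{lem:large}
\begin{enumerate}
\item $\DH$ is large. If countably many sets cover a large set, then one of them is large.
\item Two bounded linear maps that agree on a large set agree on all of $\DH$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Baire's theorem, together with the fact that a countable union of meagre sets is meagre. For (2), let $L$ be the difference of the maps, and suppose $L(\sigma)\neq0$ for some $\sigma\in\DH$. The zero set of $L$ in $\DH$ is closed. It has empty interior, because $L(\rho)=0$ implies $L((1-\epsilon)\rho+\epsilon\sigma)=\epsilon L(\sigma)\neq0$ for $0<\epsilon\leq1$. So it is meagre.
\end{proof}

\section{Syntax and semantics of qCCS}

The definitions are those of~\cite{FDY}. The inference rules are written in the form in which the proofs of that paper use them.

\subsection{Syntax}

Terms and prefixes are generated by
\begin{align*}
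t&::=\nil\mid A(\tilde e,\tilde q)\mid \pi.t\mid t+t\mid t\|t\mid t\backslash L\mid t[f]\mid \ifthen{b}{t},\\
\pi&::=\tau\mid c?x\mid c!e\mid \mathsf c?q\mid \mathsf c!q\mid \cK[\tilde q]\mid M[\tilde q;x].
\end{align*}
Here $c$ and $\mathsf c$ are classical and quantum channels, $L$ is a set of channels, and $f$ is a relabelling. Classical variables $x$ and quantum variables $q$ come from countably infinite sets. Real-valued expressions $e$ include variables and real constants. Boolean expressions $b$ include equations $e=e'$ and are closed under the usual connectives. Both contain only classical variables. The super-operator $\cK$ is trace-preserving, $M=\sum_i\lambda_i|\phi_i\rangle\langle\phi_i|$ is a non-degenerate projective measurement, and both act on the qubits $\tilde q$.

The prefixes $c?x$ and $M[\tilde q;x]$ bind $x$, and $\mathsf c?q$ binds $q$. Terms are taken up to renaming of bound variables, and $fv(t)$ and $qv(t)$ are the finite sets of free classical and quantum variables of $t$. One requires $q\notin qv(t)$ in $\mathsf c!q.t$, and $qv(t)\cap qv(u)=\emptyset$ in $t\|u$. Each constant $A(\tilde x,\tilde q)$ has a defining body whose free variables are among $\tilde x,\tilde q$. We do not assume that recursion is guarded.

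Terms $P,Q$ without free classical variables are \emph{closed}. An \emph{evaluation} $\psi$ assigns reals to the classical variables and turns $t$ into a closed term $t\psi$, with $qv(t\psi)=qv(t)$. Closed data expressions are identified with their values. We write $\psi\models b$ if $b$ is true under $\psi$, and $b\to b'$ if every evaluation satisfying $b$ satisfies $b'$.

\subsection{Transitional semantics}

A \emph{configuration} $\conf{P,\rho}$ consists of a closed term and a state $\rho\in\DH$. A transition leads from a configuration to a finitely supported probability distribution of configurations. For a measurement $M$ on $\tilde q$, put
\[
\cA_i(\rho)=|\phi_i\rangle_{\tilde q}\langle\phi_i|\,\rho\,|\phi_i\rangle_{\tilde q}\langle\phi_i|,
\qquad
Set_i(\rho)=|\phi_i\rangle_{\tilde q}\langle\phi_i|\otimes\tr_{\tilde q}\,\rho .
\]
The axioms are the following, where $v$ is real and $r\notin qv(\mathsf c?q.P)$:
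\begin{gather*}
\conf{\pi.P,\rho}\cto{\pi}\conf{P,\rho}\quad(\pi=\tau,\ c!v,\ \mathsf c!q),\qquad
\conf{\cK[\tilde q].P,\rho}\cto{\tau}\conf{P,\cK(\rho)},\\
\conf{c?x.t,\rho}\cto{c?v}\conf{t\{v/x\},\rho},\qquad
\conf{\mathsf c?q.P,\rho}\cto{\mathsf c?r}\conf{P\{r/q\},\rho},\\
\conf{M[\tilde q;x].t,\rho}\cto{\tau}\sum_i\tr\cA_i(\rho)\,\conf{t\{\lambda_i/x\},Set_i(\rho)}.\tag{Meas}
\end{gather*}
Rule (Meas) is the one with which \cite{FDY} computes; see Example~3.3 and case~4 in the proof of Lemma~5.5 there. It differs from the projection postulate when $\tilde q$ is correlated with other qubits. Section~6 treats that alternative.

The remaining rules, with their symmetric forms, are as follows.
\begin{itemize}
\item A transition of $P$ is also one of $P+Q$, and of $\ifthen bP$ if $b$ is true. A constant has the transitions of its body, with the actual parameters substituted.
\item A transition of $P$ with action $\alpha$ induces one of $P\|Q$, unless $\alpha=\mathsf c?r$ with $r\in qv(Q)$. It induces one of $P\backslash L$, unless the channel of $\alpha$ is in $L$, and one of $P[f]$ with action $f(\alpha)$. In each case the context is applied to every term of the target.
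\item If $\conf{P,\rho}\cto{c?v}\conf{P',\rho}$ and $\conf{Q,\rho}\cto{c!v}\conf{Q',\rho}$, then $\conf{P\|Q,\rho}\cto{\tau}\conf{P'\|Q',\rho}$. The same holds for the actions $\mathsf c?r$ and $\mathsf c!r$.
\end{itemize}

\subsection{Open bisimulation}

For a relation $\cR$ on configurations, write $\mu\mathrel\cR\nu$ if there are finite decompositions $\mu=\sum_kp_kC_k$ and $\nu=\sum_kp_kD_k$ with $C_k\mathrel\cR D_k$ for all $k$. A super-operator is \emph{external to} $t$ if it is trace-preserving and acts only on qubits outside $qv(t)$.

\begin{definition}\label{def:open}
A symmetric relation $\cR$ is an \emph{open bisimulation} if $\conf{P,\rho}\mathrel\cR\conf{Q,\sigma}$ implies:
\begin{enumerate}
\item $qv(P)=qv(Q)$ and $\tr_{qv(P)}\rho=\tr_{qv(P)}\sigma$;
\item for each $\cG$ external to $P$ and each transition $\conf{P,\cG(\rho)}\cto\alpha\mu$, there is a transition $\conf{Q,\cG(\sigma)}\cto\alpha\nu$ with $\mu\mathrel\cR\nu$.
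\end{enumerate}
The union of all open bisimulations is denoted by $\ob$. For terms, $t\ob u$ means that $\conf{t\psi,\rho}\ob\conf{u\psi,\rho}$ for all $\psi$ and $\rho$.
\end{definition}

The identity is an open bisimulation, and so is any union of open bisimulations. Hence $\ob$ is a reflexive open bisimulation.

\section{Distributions with super-operator weights}

Write $\cA\eqsim\cB$ if $\tr\cA(\rho)=\tr\cB(\rho)$ for all $\rho\in\DH$, and $\cA\eqsim_{\overline V}\cB$ if $\tr_V\cA(\rho)=\tr_V\cB(\rho)$ for all $\rho\in\DH$.

A \emph{snapshot} $\snap{t,\cE}$ consists of a term and a trace-preserving super-operator. Throughout, $\ft=\snap{t,\cE}$, $\fu=\snap{u,\cF}$ and $\cG\ft=\snap{t,\cG\cE}$. A \emph{distribution} $\Delta=\sum_i\cB_i\bullet\fs_i$ assigns super-operators to snapshots, has finite support $\supp\Delta$, and has a trace-preserving total weight. A snapshot is identified with the distribution that gives it weight $\cI$. For a set $T$ of snapshots and a trace-preserving $\cE$, put
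\[
\Delta(T)=\sum_{\fs\in T}\Delta(\fs),\qquad (\cE\bullet\Delta)(\fs)=\Delta(\fs)\,\cE .
\]
An equivalence $\cS$ on snapshots lifts to an equivalence on distributions: $\Delta\mathrel\cS\Xi$ if $\Delta(T)\eqsim\Xi(T)$ for every class $T$ of $\cS$. The \emph{instances} of a snapshot and of a distribution at $\psi,\rho$ are
\[
\ft[\psi,\rho]=\conf{t\psi,\cE(\rho)},\qquad
\Delta[\psi,\rho]=\sum_{\fs\in\supp\Delta}\tr\bigl(\Delta(\fs)(\rho)\bigr)\,\fs[\psi,\rho].
\]

\section{Symbolic bisimulation}

\subsection{Symbolic transitions}

A symbolic transition $\ft\sto{b,\gamma}\Delta$ has a boolean guard $b$ and an action $\gamma$ of the form $\tau$, $c?x$, $c!e$, $\mathsf c?q$ or $\mathsf c!q$. Let $bv(c?x)=\{x\}$, and $bv(\gamma)=\emptyset$ otherwise. The axioms are
\begin{gather*}
\snap{\gamma.t,\cE}\sto{\true,\gamma}\snap{t,\cE},\qquad
\snap{\cK[\tilde q].t,\cE}\sto{\true,\tau}\cK\bullet\snap{t,\cK\cE},\\
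\snap{M[\tilde q;x].t,\cE}\sto{\true,\tau}\sum_i\cA_i\bullet\snap{t\{\lambda_i/x\},Set_i\,\cE}.
\end{gather*}
The other rules are those of Section~3.2, with the guard passed on unchanged, apart from two cases.
\begin{itemize}
\item A transition of $t$ with guard $b_1$ gives one of $\ifthen bt$ with guard $b\wedge b_1$.
\item If $\snap{t_1,\cE}\sto{b_1,c?y}\snap{t_1',\cE}$ and $\snap{t_2,\cE}\sto{b_2,c!e}\snap{t_2',\cE}$, then $\snap{t_1\|t_2,\cE}\sto{b_1\wedge b_2,\tau}\snap{t_1'\{e/y\}\|t_2',\cE}$. Quantum communication likewise conjoins the guards.
\end{itemize}
As usual, the variable bound by an input action is chosen not to be free in the source term.

Inspection of the rules gives three facts about a transition $\ft\sto{b,\gamma}\Delta$. The variables of $b$ lie in $fv(t)$. The free classical variables of $\gamma$ and of the terms in $\Delta$ lie in $fv(t)\cup bv(\gamma)$. If $\gamma\neq\tau$, then $\Delta$ is a single snapshot $\snap{t',\cE}$.

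Moreover, \emph{each snapshot has only countably many transitions}. Indeed, a derivation is a finite tree, determined by its source, the rules used, and the names chosen for input variables.

Put $(c?x)\psi=c?\psi(x)$, $(c!e)\psi=c!\psi(e)$, and $\gamma\psi=\gamma$ for the other actions. For $x\notin fv(t)$, define the \emph{moves} of $\ft$ by
\[
\ft\mto{\gamma\psi}\cE\bullet\Delta
\qquad\text{whenever}\qquad
\ft\sto{b,\gamma}\Delta,\quad \psi\models b,\quad bv(\gamma)\subseteq\{x\}.
\]

\begin{lemma}\label{lem:corr}
Let $x\notin fv(t)$, and let $\alpha$ be an action which, if it is a classical input, carries the value $\psi(x)$. Then $\ft[\psi,\rho]\cto\alpha\mu$ if and only if $\mu=\Theta[\psi,\rho]$ for some move $\ft\mto\alpha\Theta$.
\end{lemma}
\begin{proof}
Each implication is proved by induction on the given derivation, for all $\ft,\psi,x$ at once. The terms $t$ and $t\psi$ have the same outermost constructor and the same quantum variables, so it suffices to compare corresponding rules.

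A classical input prefix can be written $t=c?x.t'$. On the action $c?\psi(x)$, both sides give $\conf{t'\psi,\cE(\rho)}$. For $t=\cK[\tilde q].t'$, both give $\conf{t'\psi,\cK\cE(\rho)}$ with probability $1$. For $t=M[\tilde q;y].t'$, both give
\[
\sum_i\tr\cA_i\cE(\rho)\,\conf{t'\{\lambda_i/y\}\psi,\ Set_i\,\cE(\rho)}.
\]
The other prefixes have the same effect on the term in both semantics, and leave $\cE(\rho)$ unchanged.

In the rules with one premise, the operation performed on terms commutes with applying $\psi$. The side conditions concern only channels and quantum variables, except for the conditional, where $\psi\models b\wedge b_1$ exactly when $b$ is true under $\psi$ and $\psi\models b_1$. So the induction hypothesis gives the claim.

Consider a classical communication in which $t_1$ receives $v$ from $t_2$. Let $y$ be the variable bound in the symbolic input premise if that is given, and any variable outside $fv(t_1)$ otherwise. Apply the induction hypothesis to $t_1$ with $y$ and $\psi'=\psi\{v/y\}$, and to $t_2$ with $x$ and $\psi$. Since $y\notin fv(t_1)$, we have $t_1\psi'=t_1\psi$, and $\psi'\models b_1$ if and only if $\psi\models b_1$. As $v=\psi(e)$, the two conclusions agree:
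$(t_1'\{e/y\}\|t_2')\psi=t_1'\psi'\|t_2'\psi$.
For quantum communication, apply the induction hypothesis to both premises with $x$ and $\psi$.
\end{proof}

\subsection{Symbolic bisimilarity}

Write $\gamma=_b\gamma'$ if $\gamma=c!e$, $\gamma'=c!e'$ and $b\to e=e'$, or if $\gamma=\gamma'$ is not a classical output. For a collection $B$ of booleans, $b\to\bigvee B$ means that every evaluation satisfying $b$ satisfies a member of $B$.

\begin{definition}\label{def:symb}
A family $\{\cS^b\}$ of equivalences on snapshots, indexed by booleans, is a \emph{symbolic bisimulation} if $\ft\mathrel{\cS^b}\fu$ implies:
\begin{enumerate}
\item if $b$ is satisfiable, then $qv(t)=qv(u)$ and $\cE\eqsim_{\overline{qv(t)}}\cF$;
\item for each $\cG$ external to $t$ and each transition $\cG\ft\sto{b_1,\gamma}\Delta$ with $bv(\gamma)\cap fv(b,t,u)=\emptyset$, there is a collection $B$ with $b\wedge b_1\to\bigvee B$ such that each $b'\in B$ admits a transition $\cG\fu\sto{b_2,\gamma'}\Xi$ with
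\[
b'\to b_2,\qquad \gamma=_{b'}\gamma',\qquad (\cG\cE\bullet\Delta)\mathrel{\cS^{b'}}(\cG\cF\bullet\Xi).
\]
\end{enumerate}
We write $\ft\sim^b\fu$ if $\ft\mathrel{\cS^b}\fu$ in some symbolic bisimulation. For terms, $t\sim^bu$ means $\snap{t,\cI}\sim^b\snap{u,\cI}$, and $t\sim u$ means $t\sim^{\true}u$.
\end{definition}

\subsection{Coincidence with open bisimilarity}

We begin with the easy direction.

\begin{lemma}\label{lem:sound}
If $\ft\sim^b\fu$ and $\psi\models b$, then $\ft[\psi,\rho]\ob\fu[\psi,\rho]$ for every $\rho$.
\end{lemma}
\begin{proof}
Given a symbolic bisimulation $\{\cS^b\}$, let $\cR$ consist of all pairs $(\ft[\psi,\rho],\fu[\psi,\rho])$ such that $\ft\mathrel{\cS^b}\fu$ and $\psi\models b$ for some $b$. This relation is symmetric and satisfies clause~(1) of Definition~\ref{def:open}.

For clause~(2), let $\cG$ be external to $t$ and $(\cG\ft)[\psi,\rho]\cto\alpha\mu$. Choose $x\notin fv(b,t,u)$. If $\alpha=c?v$, change $\psi(x)$ to $v$; this affects neither the two configurations nor $\psi\models b$. By Lemma~\ref{lem:corr}, $\mu=\Theta[\psi,\rho]$ for a move $\cG\ft\mto\alpha\Theta$. Apply Definition~\ref{def:symb}(2) to the underlying transition, and choose $b'\in B$ with $\psi\models b'$. This yields a move $\cG\fu\mto\alpha\Theta'$ with $\Theta\mathrel{\cS^{b'}}\Theta'$. By Lemma~\ref{lem:corr} again, $(\cG\fu)[\psi,\rho]\cto\alpha\Theta'[\psi,\rho]$.

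Put $p(\fs)=\tr\,\Theta(\fs)(\rho)$ and $p'(\fs)=\tr\,\Theta'(\fs)(\rho)$. They give each class $T$ of $\cS^{b'}$ the same mass $m_T$. For $m_T>0$ and $\fs,\fs'\in T$, pair the $\cR$-related configurations $\fs[\psi,\rho]$ and $\fs'[\psi,\rho]$ with probability $p(\fs)p'(\fs')/m_T$. The marginals are $\mu$ and $\Theta'[\psi,\rho]$, so $\mu\mathrel\cR\Theta'[\psi,\rho]$.
\end{proof}

For the converse, define for distributions, and in particular for snapshots,
\[
X_\psi(\Theta,\Theta')=\{\rho\in\DH:\Theta[\psi,\rho]\ob\Theta'[\psi,\rho]\}.
\]
Write $\ft\approx_\psi\fu$ if there is a chain $\ft=\fs_0,\fs_1,\dots,\fs_n=\fu$ of snapshots with every $X_\psi(\fs_k,\fs_{k+1})$ large. This is an equivalence. Applying $\psi$ to a term does not change its instances at $\psi$, so the inner terms of a chain can be taken closed. In particular, whether $\ft\approx_\psi\fu$ holds depends only on the values of $\psi$ on $fv(t,u)$.

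The next two lemmas are the core of the proof.

\begin{lemma}\label{lem:dist}
If $X_\psi(\Theta,\Theta')$ is large, then $\Theta\approx_\psi\Theta'$.
\end{lemma}
\begin{proof}
Remove from $X_\psi(\Theta,\Theta')$ the sets $X_\psi(\fs,\fs')$ with $\fs\in\supp\Theta$, $\fs'\in\supp{\Theta'}$ and $\fs\not\approx_\psi\fs'$. These are finitely many meagre sets, so a large set $Y$ remains.

Let $\rho\in Y$, and let $T$ be a class of $\approx_\psi$. Let $C$ be the set of instances at $\psi,\rho$ of members of $T\cap\supp\Theta$, and $C'$ the set of configurations open bisimilar to a member of $C$. Then
\[
\tr\,\Theta(T)(\rho)\ \leq\ \Theta[\psi,\rho](C)\ \leq\ \Theta'[\psi,\rho](C')\ \leq\ \tr\,\Theta'(T)(\rho).
\]
The middle inequality holds because $\Theta[\psi,\rho]\ob\Theta'[\psi,\rho]$. The last holds because, by the choice of $Y$, any $\fs'\in\supp{\Theta'}$ whose instance is in $C'$ belongs to $T$. Summed over $T$, both ends give $1$, so equality holds for each $T$. As $Y$ is large, Lemma~\ref{lem:large}(2) gives $\Theta(T)\eqsim\Theta'(T)$.
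\end{proof}

\begin{lemma}\label{lem:step}
Let $\ft\approx_\psi\fu$ and $x\notin fv(t,u)$. Then $qv(t)=qv(u)$ and $\cE\eqsim_{\overline{qv(t)}}\cF$. Moreover, if $\cG$ is external to $t$ and $\cG\ft\mto\alpha\Theta$, then $\cG\fu\mto\alpha\Theta'$ for some $\Theta'$ with $\Theta\approx_\psi\Theta'$.
\end{lemma}
\begin{proof}
The conclusions compose along a chain with closed inner terms. So we may assume that $X=X_\psi(\ft,\fu)$ is large. By Definition~\ref{def:open}(1), $qv(t)=qv(u)$, and the maps $\tr_{qv(t)}\cE$ and $\tr_{qv(t)}\cF$ agree on $X$. By Lemma~\ref{lem:large}(2) they agree on $\DH$.

Let $\cG\ft\mto\alpha\Theta$ and $\rho\in X$. By Lemma~\ref{lem:corr}, $(\cG\ft)[\psi,\rho]\cto\alpha\Theta[\psi,\rho]$. Open bisimilarity gives a matching transition of $(\cG\fu)[\psi,\rho]$, and by the same lemma this is an instance of a move of $\cG\fu$. Thus
\[
X\ \subseteq\ \bigcup\bigl\{X_\psi(\Theta,\Theta'):\cG\fu\mto\alpha\Theta'\bigr\}.
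\]
The union is countable, so one of its members is large. Apply Lemma~\ref{lem:dist}.
\end{proof}

It remains to pass from evaluations to booleans.

\begin{lemma}\label{lem:complete}
The equivalences $\cS^b=\bigcap_{\psi\models b}\approx_\psi$ form a symbolic bisimulation. (The empty intersection is the full relation.)
\end{lemma}
\begin{proof}
Let $\ft\mathrel{\cS^b}\fu$. Clause~(1) of Definition~\ref{def:symb} is part of Lemma~\ref{lem:step}. Take $\cG\ft\sto{b_1,\gamma}\Delta$ as in clause~(2), and choose $x\notin fv(t,u)$ with $bv(\gamma)\subseteq\{x\}$. Put
\[
V=fv(t,u)\cup\{x\},\qquad b_\psi=\bigwedge_{y\in V}\bigl(y=\psi(y)\bigr),\qquad B=\{b_\psi:\psi\models b\wedge b_1\}.
\]
Then $b\wedge b_1\to\bigvee B$. For $\psi\models b\wedge b_1$, Lemma~\ref{lem:step} gives a transition $\cG\fu\sto{b_2,\gamma'}\Xi$ with $bv(\gamma')\subseteq\{x\}$ and
\[
\psi\models b_2,\qquad\gamma\psi=\gamma'\psi,\qquad(\cG\cE\bullet\Delta)\approx_\psi(\cG\cF\bullet\Xi).
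\]
All free classical variables of $b_2,\gamma,\gamma'$ and of the terms in $\Delta,\Xi$ lie in $V$, and $b_\psi$ fixes their values. Hence $b_\psi\to b_2$ and $\gamma=_{b_\psi}\gamma'$, and $\cS^{b_\psi}$ agrees with $\approx_\psi$ on $\supp\Delta\cup\supp\Xi$. This is clause~(2).
\end{proof}

We now obtain \cite[Theorem~5.23]{FDY}.

\begin{theorem}\label{thm:main}
Let $b$ be a boolean, $t,u$ terms, and $P,Q$ closed terms.
\begin{enumerate}
\item $t\sim^bu$ if and only if $t\psi\ob u\psi$ for every $\psi\models b$.
\item $t\sim u$ if and only if $t\ob u$.
\item If $b$ is satisfiable, then $P\sim^bQ$ if and only if $P\ob Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
For any snapshots $\ft,\fu$, Lemmas~\ref{lem:sound}, \ref{lem:large}(1) and~\ref{lem:complete} give, in this order,
\[
\ft\sim^b\fu
\ \Longrightarrow\ \forall\psi\models b.\ X_\psi(\ft,\fu)=\DH
\ \Longrightarrow\ \forall\psi\models b.\ \ft\approx_\psi\fu
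\ \Longrightarrow\ \ft\sim^b\fu .
\]
Taking $\cE=\cF=\cI$ proves (1). Parts (2) and (3) are the special cases $b=\true$ and $t=P$, $u=Q$.
\end{proof}

The same cycle shows that $\sim^b$ equals $\cS^b$, so the relations $\sim^b$ are equivalences and form the largest symbolic bisimulation. For closed terms it also gives the dichotomy: if $\conf{P,\rho}\ob\conf{Q,\rho}$ on a large set of states, then $P\ob Q$.

\begin{remark}
Definition~\ref{def:symb} does not bound the size of $B$, and our proof needs only conjunctions of equations. The proof in~\cite{FDY} assumes that semantically defined sets of evaluations can be expressed by booleans. Under that assumption $B$ can be made small. Group the $b_\psi$ according to the matching transition and to the partition that $\approx_\psi$ induces on $\supp\Delta\cup\supp\Xi$, and replace each group by its disjunction $b'$. Then $\cS^{b'}$ induces that same partition, so clause~(2) still holds. If recursion is guarded there are finitely many groups, and the theorem holds even when $B$ is required to be finite.
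\end{remark}

\section{Measurement by projection}

Under the projection postulate, which is the usual rule for qCCS~\cite{FDuY11,DF}, the state $Set_i(\rho)$ in (Meas) is replaced by $\cA_i(\rho)/\tr\cA_i(\rho)$, and outcomes of probability zero are omitted. If this change is made while $\sim$ is left as it is, both directions of the theorem fail.

\begin{example}
Let $M$ measure a qubit in the computational basis, let $\mathcal X$ be the bit flip, and let $Set^0$ and $Set^\Psi$ prepare $|0\rangle$ and $|\Psi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. The processes
\[
Set^0[q].\cI[q].\nil,\qquad
M[q;x].\bigl((\ifthen{x=0}{\cI[q].\nil})+(\ifthen{x=1}{\mathcal X[q].\nil})\bigr)
\]
of \cite[Example~3.3]{FDY} are symbolically bisimilar: along every branch, both leave the other qubits untouched and end with $q$ set to $|0\rangle$. Now start them with $q,r$ in the state $|\Psi\rangle$, under the projection postulate. After one step, $r$ is maximally mixed for the first process, and pure in each branch of the second. So they are not open bisimilar.

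For the other direction, consider
\[
Set^\Psi[q,r].M[q;x].M[r;y].\ifthen{x=y}{\tau.\nil},\qquad
Set^\Psi[q,r].M[q;x].M[r;y].\tau.\nil .
\]
Under the projection postulate $x=y$ always holds, and these processes are open bisimilar. Under (Meas) the outcomes are independent, so the first process omits the final $\tau$ with probability $1/2$. By Theorem~\ref{thm:main} they are not symbolically bisimilar.
\end{example}

The remedy is to record the projections in the snapshots and to normalise. Put $w_\cE(\rho)=\tr\,\cE(\rho)$, and make two changes.
\begin{enumerate}
\item[(a)] A snapshot may carry any non-zero super-operator. The target of the symbolic measurement rule becomes $\sum_i\cA_i\bullet\snap{t\{\lambda_i/x\},\cA_i\cE}$, summed over those $i$ with $\cA_i\cE\neq0$.
\item[(b)] The comparisons of super-operators in clauses (1) and (2) of Definition~\ref{def:symb} become
\[
\frac{\tr_{qv(t)}\cE(\rho)}{w_\cE(\rho)}=\frac{\tr_{qv(t)}\cF(\rho)}{w_\cF(\rho)},
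\qquad
\frac{\tr\,\Delta(T)\cG\cE(\rho)}{w_\cE(\rho)}=\frac{\tr\,\Xi(T)\cG\cF(\rho)}{w_\cF(\rho)},
\]
for all classes $T$ of $\cS^{b'}$ and all $\rho$ at which both denominators are non-zero.
\end{enumerate}

\begin{theorem}\label{thm:proj}
With the changes (a) and (b), all three parts of Theorem~\ref{thm:main} hold under the projection postulate.
\end{theorem}
\begin{proof}
Call $L/w_\cE$ a \emph{fraction} if $L$ is bounded linear and $\cE\neq0$. By Lemma~\ref{lem:large}(2), a fraction is undefined only on a meagre set.

We first extend that lemma: two fractions $L/w$ and $L'/w'$ that agree on a large set agree wherever both are defined. The map $g(\rho)=w'(\rho)L(\rho)-w(\rho)L'(\rho)$ is continuous, and is a polynomial of degree at most two on each segment. If $g(\sigma)\neq0$, then $g$ has at most two zeros on any segment ending at $\sigma$, so its zero set is nowhere dense. This proves the extension. It follows that agreement of fractions is transitive.

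Redefine $\ft[\psi,\rho]$ as $\conf{t\psi,\cE(\rho)/w_\cE(\rho)}$, which exists when $w_\cE(\rho)>0$. In a move of $\ft$, give each successor $\fs=\snap{s,\cE'}$ the weight
\[
\frac{\tr\,\Delta(\fs)\cE(\rho)}{w_\cE(\rho)}=\frac{w_{\cE'}(\rho)}{w_\cE(\rho)} .
\]
These fractions sum to $1$, and a successor has positive weight at $\rho$ exactly when its instance exists. Lemma~\ref{lem:corr} then holds whenever $w_\cE(\rho)>0$. The only new case is measurement, where on both sides outcome $i$ has probability $w_{\cA_i\cE}(\rho)/w_\cE(\rho)$ and leads to the state $\cA_i\cE(\rho)/w_{\cA_i\cE}(\rho)$. Also $w_{\cG\cE}=w_\cE$ for external $\cG$, so applying $\cG$ does not change which instances exist.

In Section~5.3, now admit only existing instances to $\cR$, to $C$ and to the definition of $X_\psi$. The set $X_\psi(\ft,\ft)$ is still large. Read $\tr\,\Theta(T)(\rho)$ as the sum of the fractions assigned to $T$, and use the extension above in place of Lemma~\ref{lem:large}(2). The proofs of Lemmas~\ref{lem:sound}--\ref{lem:complete} then apply unchanged. Finally $w_\cI=1$, so all instances of $\snap{t,\cI}$ and $\snap{u,\cI}$ exist, and the proof of Theorem~\ref{thm:main} applies as well.
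\end{proof}

\section{Conclusion and further work}

The passage from open to symbolic bisimilarity needs two properties of the semantics. A snapshot has countably many transitions, and two weights that agree on a large set of states agree everywhere. Neither depends on the Kraus form of the weights, which is why the argument also covers measurement by projection.

Weak bisimilarity remains outside its scope. A weak transition may combine several transitions with real coefficients that depend on the state, so the union in Lemma~\ref{lem:step} need not be countable. It would be interesting to know whether a symbolic characterisation can be obtained in that setting by a similar method.

\begin{thebibliography}{9}

\bibitem{CDLT}
L.~Ceragioli, E.~Di Lavore, G.~Lomurno, and G.~Tedeschi.
A coalgebraic model of quantum bisimulation.
In \emph{Applied Category Theory 2024}, EPTCS 429, pages 249--269, 2025. arXiv:2509.20933.

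\bibitem{CGLT}
L.~Ceragioli, F.~Gadducci, G.~Lomurno, and G.~Tedeschi.
Effect semantics for quantum process calculi.
In \emph{CONCUR 2024}, LIPIcs 311, article 16, 2024.

\bibitem{DF}
Y.~Deng and Y.~Feng.
Open bisimulation for quantum processes.
arXiv:1201.0416, 2012.

\bibitem{FDY}
Y.~Feng, Y.~Deng, and M.~Ying.
Symbolic bisimulation for quantum processes.
arXiv:1202.3484, 2012. Journal version in \emph{ACM Transactions on Computational Logic}, 15(2), 2014.

\bibitem{FDuY11}
Y.~Feng, R.~Duan, and M.~Ying.
Bisimulation for quantum processes.
In \emph{POPL 2011}, pages 523--534, 2011.

\bibitem{HL95}
M.~Hennessy and H.~Lin.
Symbolic bisimulations.
\emph{Theoretical Computer Science}, 138(2):353--389, 1995.

\bibitem{JL04}
P.~Jorrand and M.~Lalire.
Toward a quantum process algebra.
In \emph{Proceedings of the 1st Conference on Computing Frontiers}, pages 111--119, 2004.

\bibitem{Ox}
J.~C. Oxtoby.
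\emph{Measure and Category}.
Springer, second edition, 1980.

\end{thebibliography}

\end{document}
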